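\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CG}{\mathcal G}
\newcommand{\me}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]

\title{A short proof of the lower bound on ball packing density\\
in high-dimensional hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gil Fern\'andez, Kim, Liu and Pikhurko proved that the Bowen--Radin density of
radius-$R$ ball packings in $\HH^m$ exceeds the covering bound by a factor of at
least $(1-o(1))\,m\ln(\sqrt m\cosh(2R))$ as $m\to\infty$, uniformly in $R$. We give
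a short self-contained proof. The packing is built directly in $\HH^m$ from Poisson
samples with reweighted intensities. No lattice, discretisation or theorem on
independent sets is needed.
\end{abstract}

\section{Introduction}

For a real $R>0$, a set of points in a metric space is an \emph{$R$-packing} if its
pairwise distances are at least $2R$. The ball packing problem asks what proportion
of the space can be covered by the radius-$R$ balls centred at such a set.

In the Euclidean space $\mathbb R^m$, every maximal packing has density at least
$2^{-m}$. Rogers~\cite{Rogers} gained a factor of order $m$ over this
\emph{covering bound}. Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS}
gained $(\frac12-o(1))\,m\ln m$, by proving that graphs with small codegrees have
large independent sets. Methods based on Euclidean lattices have since given a
factor of order $m^2$ (Klartag~\cite{Klartag}) and then $m^2\ln\ln m$ (Gargava,
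Gr\"obner and Simkin~\cite{GGS}).

In the hyperbolic space $\HH^m$, much of the volume of a large ball lies near its
boundary, so density is not well described by a limit over growing regions. Bowen
and Radin~\cite{BR} therefore considered random packings with an
isometry-invariant distribution. Their density $D_R(\HH^m)$ is the largest
probability with which the balls of such a packing cover a given point; see
Section~\ref{se:D}. Cohn and Zhao~\cite{CZ} showed that
$D_R(\HH^m)\le 2^{-(0.599\ldots+o(1))m}$. The covering bound here is
$\mu(B_R)/\mu(B_{2R})$, where $\mu(B_r)$ is the volume of a ball of radius $r$.
Gil Fern\'andez, Kim, Liu and Pikhurko improved it as follows.

\begin{theorem}[\cite{GKLP}]\label{th:main}
For each $\eps>0$ there exists $m_0$ such that, for all $m\ge m_0$ and all
$R\in(0,\infty)$,
\[
 D_R(\HH^m)\ge(1-\eps)\,m\ln\left(\sqrt m\cosh(2R)\right)\frac{\mu(B_R)}{\mu(B_{2R})}.
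\]
\end{theorem}

The proof in~\cite{GKLP} passes to a compact quotient of $\HH^m$ by a lattice of
large girth, replaces the quotient by a pruned random geometric graph, and applies
the independent set theorem of~\cite{CJMS}. That theorem is in turn proved by a
R\"odl nibble, in which edges are added after every step to make the graph nearly
regular again. A colouring version of it, with a stronger codegree assumption, is
due to Bradshaw, Dhawan, Methuku and Wigal~\cite{BDMW}.

The purpose of this note is to replace all these stages by one random process on
$\HH^m$. Every point carries a weight, initially $1$. In each round we take a
Poisson sample with intensity proportional to the weight. Points within distance
$2R$ of the sample lose their weight, and the other weights are increased by
exactly the factor that preserves their expectation. Since the expectation is
preserved whatever the current configuration is, there is nothing to regularise.
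We only have to show that sets rarely become too heavy, and this follows from one
variance calculation and Markov's inequality. All radii are treated at once. Apart
from basic hyperbolic geometry, we quote only standard properties of Poisson
processes and the ergodic decomposition theorem.

Several ingredients come from earlier work. Reweighting that preserves expectations
was used by Johansson~\cite{Johansson} to colour triangle-free graphs. Our update
rule is a continuous analogue of those of Martinsson and Steiner~\cite{MS} and
Martinsson~\cite{Martinsson}, also for triangle-free graphs; a version with capped
weights appears in~\cite{BFSSZ}. The ideas of bounding a variance by a sum of
codegrees, using only upper tails, and discarding points of large degree or
codegree are from~\cite{CJMS}. Keeping the isolated points of a Poisson sample is
Mat\'ern's thinning~\cite{Matern}. The two geometric facts in Section~\ref{se:Hm}
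are from~\cite{CZ} and~\cite{GKLP}, and we include their short proofs.

\medskip\noindent\textbf{Organisation of the paper.}
Sections~\ref{se:Hm} and~\ref{se:D} introduce $\HH^m$ and the Bowen--Radin density.
Section~\ref{se:Est} contains the volume estimates that we need. The random process
is defined and analysed in Section~\ref{se:Proof}.

\section{Hyperbolic space}\label{se:Hm}

We work in the hyperboloid model; see~\cite[Chapter~3]{Ratcliffe}. For
$x,y\in\mathbb R^{m+1}$, put
$\langle x,y\rangle:=x_1y_1+\dots+x_my_m-x_{m+1}y_{m+1}$. Then
\[
 \HH^m:=\{x:\langle x,x\rangle=-1,\ x_{m+1}>0\},\qquad
 \cosh d(x,y):=-\langle x,y\rangle .
\]
Let $\mu$ be the volume measure, $\CG$ the group of orientation-preserving
isometries and $\CO\in\HH^m$ a fixed point. We write $B_r(x)$ for the closed ball of
radius $r$ around $x$, omitting the centre when it does not matter, and
$B_r(U):=\bigcup_{x\in U}B_r(x)$ for a set $U$.

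For some constant $c_m>0$ we have $\mu(B_r)=c_m\int_0^r\sinh^{m-1}u\dd u$.
Substituting $\sinh u=s\sinh r$ gives
\[
 \mu(B_r)=c_m\sinh^m r\int_0^1\frac{s^{m-1}\dd s}{\sqrt{1+s^2\sinh^2r}}.
\]
The last integral decreases with $r$, while its product with $\sinh r$ increases.
Hence, as in~\cite[Lemma~4.6]{CZ},
\begin{equation}\label{eq:ratio}
 \left(\frac{\sinh a}{\sinh b}\right)^m\le\frac{\mu(B_a)}{\mu(B_b)}
 \le\left(\frac{\sinh a}{\sinh b}\right)^{m-1},\qquad\text{for }0<a\le b.
\end{equation}

Next, let $x,y\in\HH^m$ be at distance $\rho$. Since
$\langle x+y,x+y\rangle=-4\cosh^2(\rho/2)$, the point
$z:=(x+y)/(2\cosh(\rho/2))$ lies in $\HH^m$. By bilinearity, every
$u\in B_r(x)\cap B_r(y)$ satisfies
\begin{equation}\label{eq:lens}
 \cosh d(u,z)=\frac{\cosh d(u,x)+\cosh d(u,y)}{2\cosh(\rho/2)}
 \le\frac{\cosh r}{\cosh(\rho/2)}.
\end{equation}

\section{The Bowen--Radin density}\label{se:D}

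An $R$-packing $Y\subseteq\HH^m$ is \emph{relatively dense} if $B_{2R}(Y)=\HH^m$.
With the topology of convergence on compact sets, these packings form a compact
metrisable space $S_R$, on which $\CG$ acts continuously. Its Borel sets are
generated by the counting functions $Y\mapsto|Y\cap A|$, as usual for point
processes. Following~\cite{BR}, let
\[
 D_R(\HH^m):=\sup_\nu\ \nu\big(\{Y\in S_R:\CO\in B_R(Y)\}\big),
\]
where $\nu$ ranges over the ergodic $\CG$-invariant Borel probability measures on
$S_R$. By the ergodic decomposition theorem~\cite[Theorem~4.2]{Varadarajan}, every
$\CG$-invariant Borel probability measure on $S_R$ is an average of ergodic ones.
So the supremum does not change if the word ``ergodic'' is dropped.

We can dispense with relative density too. Call a random set \emph{invariant} if its
distribution is $\CG$-invariant, and call a set \emph{separated} if its pairwise
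distances are greater than $2R$.

\begin{lemma}\label{lm:complete}
Every invariant random separated set $X\subseteq\HH^m$ satisfies
$D_R(\HH^m)\ge\E\,|X\cap B_R(\CO)|$.
\end{lemma}

\begin{proof}
Let $Z_1,Z_2,\dots$ be Poisson processes of intensity $\mu$, independent of each
other and of $X$. Put $X_0:=X$, and obtain $X_j$ from $X_{j-1}$ by adding all
$x\in Z_j$ for which $B_{2R}(x)$ contains no other point of $X_{j-1}\cup Z_j$. Then
$Y:=\bigcup_jX_j$ is invariant and separated.

Fix a ball $U$ of positive radius. Almost surely, some $Z_j$ has exactly one point
in $B_{2R}(U)$ and this point lies in $U$. Either this point is added or it is
within distance $2R$ of $X_{j-1}$, so $B_{2R}(Y)$ meets $U$. Letting $U$ run over a
countable base, we see that the closed set $B_{2R}(Y)$ is almost surely dense, that
is, $Y\in S_R$. Thus $D_R(\HH^m)\ge\PP[\,\CO\in B_R(Y)\,]\ge\PP[\,\CO\in B_R(X)\,]$.
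The last probability equals $\E\,|X\cap B_R(\CO)|$, because $B_R(\CO)$ contains at
most one point of $X$.
\end{proof}

\section{Volume estimates}\label{se:Est}

From now on, fix $\eps\in(0,1/5)$, let $m$ be sufficiently large in terms of $\eps$,
and let $R>0$ be arbitrary. Define
\[
 Q:=\sqrt m\cosh(2R),\qquad L:=m\ln Q,\qquad \eta:=L^{-3},\qquad
 \delta:=\me^{-(1-\eps)L}.
\]
As $Q\ge\sqrt m$, both $Q$ and $L$ are large, uniformly in $R$. Also, put
\[
 N(x):=B_{2R}(x),\qquad N(x,y):=N(x)\cap N(y),\qquad \lambda:=\mu/\mu(B_{2R}),
\]
so that $\lambda(N(x))=1$ for all $x$.

\begin{lemma}\label{lm:volumes}
The following hold for every $x\in\HH^m$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:far} $\lambda(\{y:N(x,y)\ne\emptyset\})\le\me^L$.
\item\label{it:near} $\lambda(\{y:\lambda(N(x,y))>\eta\})\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set in~\ref{it:far} lies in $B_{4R}(x)$, and~\eqref{eq:ratio} gives
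$\lambda(B_{4R})\le(2\cosh(2R))^m\le Q^m=\me^L$.

For~\ref{it:near}, let $s:=Q^{\eps/4-1}\sinh(2R)$ and define $\tau>0$ by
$\sinh(\tau/2)=s$. Since $s\le Q^{\eps/4}$, we have
\[
 \sinh\tau=2s\sqrt{1+s^2}\le3Q^{\eps/4}s\le Q^{3\eps/4-1}\sinh(2R).
\]
Hence $\tau<2R$ and, by~\eqref{eq:ratio},
$\lambda(B_\tau)\le Q^{-(1-3\eps/4)(m-1)}\le\delta$. It remains to show that
$\lambda(N(x,y))\le\eta$ whenever $d(x,y)\ge\tau$.

By~\eqref{eq:lens}, such a set $N(x,y)$ lies in a ball of radius $\sigma\in(0,2R)$,
where $\cosh\sigma=\cosh(2R)/\sqrt{1+s^2}$. Using
$\frac{1-a}{1+b}\le\frac1{1+a+b}$ for $a,b\ge0$, we get
\[
 \frac{\sinh^2\sigma}{\sinh^2(2R)}=\frac{1-s^2/\sinh^2(2R)}{1+s^2}
 \le\frac1{1+s^2\coth^2(2R)}=\frac1{1+Q^{\eps/2}/m}.
\]
Bernoulli's inequality with exponent $p:=\eps(m-1)/72\ge1$ shows that
$(1+Q^{\eps/2}/m)^p\ge p\,Q^{\eps/2}/m\ge Q^{\eps/4}$. So, by~\eqref{eq:ratio} and
$L\le Q^3$,
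\[
 \lambda(B_\sigma)\le\big(1+Q^{\eps/2}/m\big)^{-(m-1)/2}
 =\big(1+Q^{\eps/2}/m\big)^{-36p/\eps}\le Q^{-9}\le\eta. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{se:Proof}

We will use two standard facts about a Poisson process $P$ on $\HH^m$ with locally
finite intensity measure $\nu$. First, $P$ misses a Borel set $A$ with probability
$\me^{-\nu(A)}$. Second, by the Mecke equation~\cite[Theorem~4.1]{LP},
\begin{equation}\label{eq:Mecke}
 \E\,\big|\{x\in P\cap A:\ N(x)\text{ contains no other point of }P\}\big|
 =\int_A\me^{-\nu(N(x))}\dd\nu(x).
\end{equation}

Our aim is the following lemma.

\begin{lemma}\label{lm:main}
There is an invariant random separated set $X\subseteq\HH^m$ such that
$\E\,|X\cap A|\ge(1-5\eps)\,L\,\lambda(A)$ for every Borel set $A$.
\end{lemma}

Taking $A=B_R(\CO)$ and applying Lemma~\ref{lm:complete}, we obtain
\[
 D_R(\HH^m)\ge(1-5\eps)\,m\ln\left(\sqrt m\cosh(2R)\right)\frac{\mu(B_R)}{\mu(B_{2R})}.
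\]
Since $\eps\in(0,1/5)$ was arbitrary, this gives Theorem~\ref{th:main}.

\medskip\noindent\textit{Proof of Lemma~\ref{lm:main}.}
For a bounded Borel function $w:\HH^m\to[0,\infty)$ and a Borel set $S$, write
$w(S):=\int_Sw\dd\lambda$. Call a point $x$ \emph{$w$-heavy} if
\begin{equation}\label{eq:heavy}
 w(N(x))>1+\eps\qquad\text{or}\qquad
 \lambda\big(\{y:w(N(x,y))>2\eta\}\big)>2\delta .
\end{equation}
Let $h:=L^{-2}$ and $n:=\lfloor(1-3\eps)L/h\rfloor$. Start with $w_0\equiv1$ and do
the following for $t=0,\dots,n-1$.
\begin{enumerate}
\item Let $v_t(x):=0$ if $x$ is $w_t$-heavy, and $v_t(x):=w_t(x)$ otherwise.
\item Sample a Poisson process $P_t$ with intensity $h\,v_t\dd\lambda$.
\item Let
\[
 w_{t+1}(x):=\begin{cases}
 v_t(x)\,\me^{h\,v_t(N(x))},&\text{if }P_t\cap N(x)=\emptyset,\\
 0,&\text{otherwise.}\end{cases}
\]
\end{enumerate}
Let $X$ be the union over $t$ of the sets of those $x\in P_t$ for which $N(x)$
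contains no other point of $P_t$.

Formally, we take independent Poisson processes $\Pi_0,\dots,\Pi_{n-1}$ on
$\HH^m\times(0,\infty)$, with intensity the product of $\lambda$ and the Lebesgue
measure, and let $P_t$ be the projection to $\HH^m$ of
$\{(x,u)\in\Pi_t:u\le h\,v_t(x)\}$. By induction and Fubini's theorem, the weights
are jointly measurable in $x$ and the $\Pi_j$. The construction commutes with
isometries, so $X$ is invariant. If $x\in P_t$, then $v_t(x)>0$, so $N(x)$ misses
$P_0,\dots,P_{t-1}$. Thus points from different rounds are at distance greater than
$2R$, and $X$ is separated.

Since $v_t\le w_t$, the first condition in~\eqref{eq:heavy} ensures that
\begin{equation}\label{eq:degree}
 v_t(N(x))\le1+\eps\le2\qquad\text{whenever }v_t(x)>0.
\end{equation}
Therefore $w_{t+1}\le\me^{(1+\eps)h}v_t$. As $(1+\eps)hn\le(1-2\eps)L$, all weights
are at most
\[
 K:=\me^{(1-2\eps)L}.
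\]
The number of rounds was chosen so that a set of measure $2\delta$ always has
negligible weight:
\begin{equation}\label{eq:Kdelta}
 2K\delta=2\me^{-\eps L}\le\eta^2.
\end{equation}

Let $\E_t$ and $\operatorname{Var}_t$ denote the expectation and variance conditioned
on $\Pi_0,\dots,\Pi_{t-1}$, which determine $w_t$ and $v_t$. The formula for the
probability that $P_t$ misses $N(x)$, respectively $N(x)\cup N(y)$, gives
\begin{equation}\label{eq:moments}
 \E_t\,w_{t+1}(x)=v_t(x),\qquad
 \E_t\big[w_{t+1}(x)\,w_{t+1}(y)\big]=v_t(x)\,v_t(y)\,\me^{h\,v_t(N(x,y))}.
\end{equation}
So in expectation weight is lost only at heavy points. We will show that this loss
is tiny.

\begin{claim}\label{cl:variance}
If $t<n$ and $\lambda(S)<\infty$, then
$\operatorname{Var}_t\big(w_{t+1}(S)\big)\le4h\eta\,(v_t(S)+\eta)^2$.
\end{claim}

\begin{proof}
Write $v:=v_t$ and take any $x$ with $v(x)>0$. Then $v(N(x,y))\le2$ for all $y$
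by~\eqref{eq:degree}. Since $x$ is not $w_t$-heavy, we also have
$v(N(x,y))\le2\eta$ for all $y$ outside a set of measure at most $2\delta$. Hence,
by~\eqref{eq:Kdelta},
\[
 \int_Sv(y)\,v(N(x,y))\dd\lambda(y)\le2\eta\,v(S)+4K\delta\le2\eta\,(v(S)+\eta).
\]
Now~\eqref{eq:moments} and the inequality $\me^z-1\le2z$ for $z\in[0,1]$ give
\begin{align*}
 \operatorname{Var}_t\big(w_{t+1}(S)\big)
 &=\int_S\int_Sv(x)\,v(y)\left(\me^{h\,v(N(x,y))}-1\right)\dd\lambda(y)\dd\lambda(x)\\
 &\le2h\cdot v(S)\cdot2\eta\,(v(S)+\eta). \qedhere
\end{align*}
\end{proof}

The weight of a set may fall sharply in one round, but it can rise only slightly.
This lets us turn the variance bound into a strong upper tail bound.

\begin{claim}\label{cl:tail}
If $t\le n$ and $a\ge\max\{\lambda(S),\eta\}$, then
$\PP[\,w_t(S)>(1+\eps)a\,]\le\me^{-4L}$.
\end{claim}

\begin{proof}
Let $k:=L^{3/2}$, so that $k^2\eta=1$. For $j<n$, define $\xi$ by
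\[
 w_{j+1}(S)+a=(1+\xi)\,(v_j(S)+a).
\]
We have $\E_j\,\xi=0$ by~\eqref{eq:moments} and $\E_j\,\xi^2\le4h\eta$ by
Claim~\ref{cl:variance}. Moreover, $-1<\xi\le\me^{2h}-1\le1/k$. Since
$\me^z\le1+z+z^2$ for all $z\le1$, it follows that
\[
 \E_j\,(1+\xi)^k\le\E_j\,\me^{k\xi}\le1+k^2\cdot4h\eta\le\me^{4h}.
\]
As $v_j\le w_j$, the expectation of $(w_j(S)+a)^k$ thus grows by a factor of at most
$\me^{4h}$ in each round. Using $w_0(S)\le a$ and $hn\le L$, we get
$\E\,(w_t(S)+a)^k\le\me^{4L}(2a)^k$. By Markov's inequality,
\[
 \PP[\,w_t(S)+a>(2+\eps)a\,]\le\me^{4L}\,(1+\eps/2)^{-L^{3/2}}\le\me^{-4L}. \qedhere
\]
\end{proof}

\begin{claim}\label{cl:loss}
For every $t<n$ and $x\in\HH^m$, we have $\E\,v_t(x)\ge1-\eps$.
\end{claim}

\begin{proof}
We first bound the probability that $x$ is $w_t$-heavy. By Claim~\ref{cl:tail} with
$a=1$, the first condition in~\eqref{eq:heavy} has probability at most $\me^{-4L}$.

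For the second one, let $F$ consist of those $y$ for which $N(x,y)$ is non-empty and
$\lambda(N(x,y))\le\eta$. By Lemma~\ref{lm:volumes}\ref{it:near}, the points
$y\notin F$ with $w_t(N(x,y))>2\eta$ form a set of measure at most $\delta$. By
Lemma~\ref{lm:volumes}\ref{it:far} and Claim~\ref{cl:tail} with $a=\eta$, the points
$y\in F$ with $w_t(N(x,y))>2\eta$ form a set of expected measure at most
$\me^L\me^{-4L}$. By Markov's inequality, this measure exceeds $\delta$ with
probability at most $\me^{-3L}/\delta\le\me^{-2L}$.

So $x$ is $w_t$-heavy with probability at most $2\me^{-2L}$. Since
$w_t(x)\le K\le\me^L$, we have $\E\,v_t(x)\ge\E\,w_t(x)-2\me^{-L}$. Also,
$w_0(x)=1$ and $\E\,w_{t+1}(x)=\E\,v_t(x)$ by~\eqref{eq:moments}. By induction,
$\E\,v_t(x)\ge1-2(t+1)\me^{-L}\ge1-2L^3\me^{-L}\ge1-\eps$.
\end{proof}

Finally, \eqref{eq:Mecke}, \eqref{eq:degree} and Claim~\ref{cl:loss} give
\begin{align*}
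 \E\,|X\cap A|&=\sum_{t=0}^{n-1}\E\int_Ah\,v_t(x)\,\me^{-h\,v_t(N(x))}\dd\lambda(x)\\
 &\ge nh\,\me^{-2h}(1-\eps)\,\lambda(A)\ \ge\ (1-5\eps)\,L\,\lambda(A).
\end{align*}
This proves Lemma~\ref{lm:main}, and hence Theorem~\ref{th:main}.\qed

\medskip
We close with two by-products. First, the packings of~\cite{GKLP} are periodic,
whereas our $X$ is a Poisson factor in the sense of Bowen, Michelen and
Perkins~\cite{BMP}. So the same lower bound holds for the optimal density of Poisson
factors.

Second, the estimate on $\E\,|X\cap A|$ used only the symmetry of the relation
$y\in N(x)$, the bound $\lambda(N(x))\le1$ and Lemma~\ref{lm:volumes}. These hold
for the closed neighbourhoods in a finite graph $G$ of maximum degree at most
$\Delta$, with $L:=\ln(\Delta+1)$ and $\lambda$ the counting measure divided by
$\Delta+1$, provided that the closed neighbourhoods of distinct vertices share at
most $(\Delta+1)/L^3$ vertices. Counting Poisson points with multiplicity, we obtain
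an independent set of size at least $(1-o(1))\,|V(G)|\ln\Delta/\Delta$ as
$\Delta\to\infty$. Thus the argument also reproves~\cite[Theorem~1.3]{CJMS}.

\end{document}
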